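\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\SA}{\mathsf{SA}}
\newcommand{\BWT}{\mathsf{BWT}}
\newcommand{\PLCP}{\mathsf{PLCP}}
\newcommand{\key}{\mathtt{key}}
\newcommand{\lab}{\mathtt{label}}
\newcommand{\val}{\mathtt{val}}

\begin{document}

\title{Linear-time Burrows-Wheeler transform in small space\\ from sliding-window minima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Compressed text indexes occupy about as many bits as the text, and one would like to build them within that space too. The central step is computing the Burrows-Wheeler transform (BWT). Belazzougui, Cunial, K\"arkk\"ainen and M\"akinen proved that deterministic $O(n)$ time and $O(n\log\sigma)$ bits suffice, for a string of length $n$ over any alphabet of size $\sigma\le n$. Known constructions within these bounds rely on succinct suffix tree traversal, on batched rank queries over dynamic strings, or on string synchronizing sets.

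We give a short proof of the same theorem that uses only arrays, queues, and one call to an ordinary suffix sorter. We replace every position of the text by the smallest of the next $\tau$ substrings of length $\tau$, where $\tau=\Theta(\log_\sigma n)$. The new string has $O(n/\tau)$ local minima, so standard induced sorting runs on it in $O(n/\tau)$ words. It also preserves the order of any two suffixes that agree on their first $\tau-1$ characters, so one counting sort yields the BWT. Neither periodic texts nor large alphabets need separate treatment. The compressed suffix array and the permuted LCP array follow within the same deterministic bounds.
\end{abstract}

\tableofcontents

\section{Introduction}

The suffix array~\cite{MM93} of a string of length $n$ over an alphabet of size $\sigma$ can be built in linear time, but it occupies $\Theta(n\log n)$ bits, against $n\log\sigma$ for the string.\footnote{Logarithms are binary. We assume $\sigma\ge2$, the unary case being trivial.} The FM-index~\cite{FM05} and the compressed suffix array~\cite{GV05} close this gap. The bottleneck in building either is the \emph{Burrows-Wheeler transform} (BWT)~\cite{BW94}, and reading the BWT off a suffix array gives up the saving during construction.

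Hon, Sadakane and Sung~\cite{HSS09} built the BWT in $O(n\log\log\sigma)$ time and $O(n\log\sigma)$ bits. Okanohara and Sadakane~\cite{OS09} used induced sorting to reach $O(n)$ time with $O(n\log\sigma\log\log_\sigma n)$ bits. Belazzougui, Cunial, K\"arkk\"ainen and M\"akinen~\cite[Section~5]{BCKM20}, extending~\cite{Bel14}, achieved \emph{deterministic $O(n)$ time and $O(n\log\sigma)$ bits} simultaneously. Their algorithm repeatedly merges two BWTs by traversing the suffix-link tree of a generalized suffix tree. The traversal needs range-distinct queries, which in turn need succinct structures for partial rank, select, inverse permutations and range minima.

Two other approaches have been developed. Munro, Navarro and Nekrich~\cite{MNN17} insert the suffixes in $\log_\sigma n$ batches. Their outer loop is short, but it rests on a dynamic string that supports batches of rank queries and insertions in constant amortized time each, built from list labeling and constant-time predecessor structures. Kempa and Kociumaka~\cite{KK19} introduced \emph{string synchronizing sets}, which even give $o(n)$ time on packed strings over small alphabets (see~\cite{KK26} for recent developments). This approach must construct a sample of positions that is both sparse and locally consistent, and it handles the periodic regions of the text by a separate argument.

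In this paper we prove the BWT construction theorem of~\cite{BCKM20}, for all $\sigma\le n$, without any of these tools (Theorem~\ref{thm:bwt}). We start from the induced sorting algorithm SA-IS~\cite{NZC11}. If its output is reported rather than stored, SA-IS needs a constant number of words per alphabet symbol and per local minimum of its input (Section~\ref{sec:enumeration}). The text can have $\Theta(n)$ local minima, so we run SA-IS on a different string $G$, whose $i$-th character is the smallest of the $\tau$ substrings of length $\tau$ that start at $i,\dots,i+\tau-1$. Every local minimum of $G$ lasts for at least $\tau$ positions, so there are few of them (Lemma~\ref{lemma:few}). Moreover, two suffixes of the text that agree on their first $\tau-1$ characters have the same order in $G$ (Lemma~\ref{lemma:order}). It remains to distribute the reported positions into buckets by their first few characters (Section~\ref{sec:bwt}). The only external result we use is linear-time suffix sorting in a linear number of \emph{words}, which the three proofs above use as well.

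Most of the ingredients are known. Section~\ref{sec:enumeration} is the algorithm of Nong, Zhang and Chan~\cite{NZC11}, which builds on Ko and Aluru~\cite{KA05}. It has been implemented with queues in~\cite{OS09,BFO13} and on cyclic strings in~\cite{BKKP21}, and we include a full proof of the version we need. The characters of $G$ are the \emph{minimizers} of~\cite{SWA03,RHHMY04}, taken in lexicographic order. The closest earlier algorithms are those of~\cite{OS09} and~\cite{KK19}. The latter also takes minima over windows, and it also assembles the BWT from groups of suffixes with a common short prefix. However, it samples \emph{positions} according to where the minima occur, so it must rank substrings in a carefully chosen order to keep the sample small. What we believe to be new is sorting the string of minimum \emph{values}, which has few local minima however often the position of the minimum moves.

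The proof is complete at the end of Section~\ref{sec:bwt}. In Section~\ref{sec:indexes} we derive, within the same deterministic bounds, two of the three components of the compressed suffix tree~\cite{Sad07}: the compressed suffix array and the permuted LCP array. Both bounds were known~\cite{BCKM20,MNN17}, although the construction of the second array in~\cite{BCKM20} is randomized. We do not revisit the results of~\cite{BCKM20} that start from a given BWT to enumerate suffix tree nodes, to build the suffix tree topology, or to build the bidirectional index.

\section{Definitions and preliminaries}

Our model is the RAM with machine words of $\Omega(\log n)$ bits. In space bounds, a \emph{word} is a field of $O(\log n)$ bits. \emph{Working space} excludes the read-only input. To \emph{report} a value is to hand it to the calling procedure without storing it. All algorithms are deterministic.

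\subsection{Strings}

Indexes into a string $S[1..N]$ are taken modulo $N$. The \emph{rotation} $S_i$ is the infinite string $S[i]S[i+1]S[i+2]\cdots$, and $c^\omega$ is the infinite repetition of character $c$. Strings are compared lexicographically.

The input is $T\in[1..\sigma]^n$ with $2\le\sigma\le n$. We set $X=T\#$ and $N=n+1$, where $\#=0$. Since $\#$ occurs once in $X$, the rotations $X_1,\dots,X_N$ are distinct and are ordered like the suffixes of $X$.

\begin{definition}[\cite{MM93,BW94}]
The \emph{suffix array} $\SA$ of $X$ is the permutation of $[1..N]$ such that $X_{\SA[1]}<\dots<X_{\SA[N]}$. The \emph{rank} of position $i$ is $\SA^{-1}[i]$. The \emph{Burrows-Wheeler transform} of $X$ is given by $\BWT[r]=X[\SA[r]-1]$ for $r\in[1..N]$.
\end{definition}

\begin{lemma}[\cite{KA05,KSB06,NZC11}]\label{lemma:plain}
The suffixes of a string in $[1..\ell]^\ell$ can be sorted in $O(\ell)$ time and $O(\ell)$ words.
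\end{lemma}

\subsection{Valleys and peaks}\label{sec:types}

\begin{definition}[\cite{KA05,NZC11}]
Let $G[1..N]$ be a string with at least two distinct characters. Position $i$ has \emph{type L} if $G_i<G[i]^\omega$, and \emph{type S} if $G_i>G[i]^\omega$. A \emph{valley} is an S position whose cyclic predecessor has type L. A \emph{peak} is an L position whose cyclic predecessor has type S.
\end{definition}

Thus $i$ has type L if the first later character that differs from $G[i]$ is smaller than $G[i]$, and type S if it is larger. Valleys are the LMS positions of~\cite{NZC11}.

Position $i-1$ has type L if $G[i-1]>G[i]$, type S if $G[i-1]<G[i]$, and the type of $i$ if $G[i-1]=G[i]$. In particular, $G[v-1]>G[v]$ for every valley $v$. This rule also lets us list the valleys in one right-to-left scan around the cycle, started at any two adjacent characters that differ. Both types occur, so the cycle splits into alternating runs of L and S positions. Every L run starts at a peak, and every S run starts at a valley.

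\section{Building blocks: sliding-window minima}\label{sec:minima}

\begin{definition}\label{def:minima}
For an integer $\tau\in[1..n]$, let
\[
Q[i]=X[i..i+\tau-1],\qquad G[i]=\min\{Q[i],Q[i+1],\dots,Q[i+\tau-1]\}.
\]
We call $Q[i..i+\tau-1]$ the \emph{window} of $i$, and $G[1..N]$ the \emph{string of window minima} of $X$.
\end{definition}

Each $G[i]$ is regarded as a single character, and it is determined by $X[i..i+2\tau-2]$. Since $G[N]$ starts with $\#$ and $G[1]$ does not, $G$ has at least two distinct characters. We need two properties of $G$. The first is the familiar fact that a running minimum widens every dip into a plateau.

\begin{lemma}\label{lemma:few}
The string of window minima has at most $N/\tau$ valleys.
\end{lemma}
\begin{proof}
Let $v$ be a valley. Since $G[v]<G[v-1]$, the minimum of the window of $v$ is the element that has just entered it, that is, $G[v]=Q[v+\tau-1]$. This element lies in the windows of $v,\dots,v+\tau-1$, so no character of $G[v..v+\tau-1]$ exceeds $G[v]$. But $v$ has type S, so the first later character that differs from $G[v]$ does exceed it. Hence $G[v..v+\tau-1]$ is constant, and every valley starts its own maximal run of at least $\tau$ equal characters.
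\end{proof}

The second property is that $G$ keeps the order of rotations that start alike.

\begin{lemma}\label{lemma:order}
If $X_i<X_j$, and these rotations agree on their first $\tau-1$ characters, then $G_i<G_j$.
\end{lemma}
\begin{proof}
Let $\ell$ be the length of their longest common prefix, and let $d=\ell-\tau+1\ge0$. For $t\in[0..\ell]$ we have $X_{i+t}<X_{j+t}$, and therefore $Q[i+t]\le Q[j+t]$. The last inequality is strict for the $\tau$ values $t\in[d..\ell]$, because then the two substrings contain the first mismatch. Taking minima over windows gives $G[i+t]\le G[j+t]$ for all $t\in[0..d]$, with strict inequality for $t=d$. Thus $G_i<G_j$.
\end{proof}

\section{Enumerating the rotations of a string with few valleys}\label{sec:enumeration}

In this section $G$ is any string in $[0..K-1]^N$ with at least two distinct characters and with $m$ valleys, such that any $G[i]$ can be read in constant time. We show that SA-IS runs on $G$ in $O(m+K)$ words.

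Let $i^+\in[i+1..i+N]$ be the first valley after position $i$. Induced sorting propagates an order from $i^+$ to $i$. We will use it twice, with different orders on the valleys, so we describe that order by abstract labels. Labels and keys appear only in the analysis.

\begin{lemma}\label{lemma:induce}
Assume that every valley $v$ has an infinite string $\lab(v)$ that starts with $G[v]$ and is larger than $G[v]^\omega$. For every position $i$, let
\[
\key(i)=G[i..i^+-1]\cdot\lab(i^+).
\]
Given the valleys in nondecreasing order of label, we can report all L positions in nondecreasing order of key, and then all S positions in nonincreasing order of key, in $O(N+K)$ time and $O(m+K)$ words of working space.
\end{lemma}

\begin{algorithm}[t]
\KwIn{A list $V$ of all valleys of $G$.}
\KwOut{Reports all L positions. Returns the list $\mathtt{peaks}$.}
create an empty list $\mathtt{peaks}$, and empty FIFO queues $A[c]$ and $B[c]$ for all $c\in[0..K-1]$\;
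\ForEach{$v\in V$, in the given order}{append $v$ to $B[G[v]]$\;}
\For{$c\gets0$ \KwTo $K-1$}{
  \While{$A[c]$ is not empty}{
    remove the first element $i$ of $A[c]$ and report it\;
    \eIf{$G[i-1]\ge c$}{append $i-1$ to $A[G[i-1]]$\;}{append $i$ to $\mathtt{peaks}$\;}
  }
  \While{$B[c]$ is not empty}{
    remove the first element $v$ of $B[c]$ and append $v-1$ to $A[G[v-1]]$\;
  }
}
\caption{Inducing the order of the L positions from the order of the valleys.\label{algo:induce}}
\end{algorithm}

\begin{proof}
Run Algorithm~\ref{algo:induce}. When it removes a position $i$ from a queue, it inserts $i-1$ exactly when $i-1$ has type L. The insertion goes either to the queue $A[c]$ that is being emptied or to a later queue; for a valley $v$ it goes to a later queue, because $G[v-1]>G[v]$. Hence every L run is traversed once, from the valley after it back to its peak, and every L position is reported once. Each removal causes at most one insertion, so the queues never hold more than $m$ elements in total. With linked lists this gives the time and space bounds.

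Let $\val(i)=\key(i)$ for an L position $i$, and let $\val(v)=\lab(v)$ for a valley $v$. An L position $i$ satisfies $\val(i)=G[i]\cdot\val(i+1)$. It also satisfies $\val(i)<G[i]^\omega$, because $\val(i)$ starts with $G[i..i^+]$, which is nonincreasing and ends with a strict decrease.

We claim that positions are removed in nondecreasing order of $\val$. Otherwise, choose $i$ removed before $j$ with $\val(i)>\val(j)$, and with $i$ removed as early as possible. The outer loop guarantees $G[i]\le G[j]$, so both characters equal some $c$. Since $A[c]$ is emptied before $B[c]$, there are three cases.
\begin{itemize}
\item Both positions are valleys. This contradicts the order of the input.
\item Position $i$ has type L and $j$ is a valley. Then $\val(i)<c^\omega<\val(j)$, a contradiction.
\item Both positions have type L. Since $A[c]$ is a FIFO queue, $i+1$ was removed before $j+1$. Moreover $\val(i+1)>\val(j+1)$, which contradicts the choice of $i$.
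\end{itemize}
This proves the statement for L positions.

We now have the peaks $p$ sorted by key, and $\key(p)$ starts with $G[p]$ and is smaller than $G[p]^\omega$. Reversing the order of the alphabet reverses the order of infinite strings, and it exchanges L with S and peaks with valleys. We can therefore run Algorithm~\ref{algo:induce} again under the reversed order, on the reversed list $\mathtt{peaks}$, with $\key(p)$ as the label of $p$. In terms of the original order, this reports the S positions $i$ by nonincreasing $G[i..p-1]\cdot\key(p)$, where $p$ is the first peak after $i$. There is no valley in $[i+1..p]$, so this string is $\key(i)$.
\end{proof}

Two applications of Lemma~\ref{lemma:induce} give the true order of the rotations.

\begin{lemma}\label{lemma:enumerate}
We can report all L positions $i$ in nondecreasing order of $G_i$, and then all S positions $i$ in nonincreasing order of $G_i$, in $O(N+K)$ time and $O(m+K)$ words of working space.
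\end{lemma}
\begin{proof}
It suffices to sort the valleys $v$ by $G_v$. Indeed, Lemma~\ref{lemma:induce} then applies with $\lab(v)=G_v$, which makes $\key(i)=G_i$.

List the valleys $v_1<\dots<v_m$ as in Section~\ref{sec:types}. Bucket sort them by $G[v]$, and apply Lemma~\ref{lemma:induce} with $\lab(v)=G[v]\cdot K^\omega$, where $K$ acts as a new largest character. The queue element that starts at $v_k^+$ ends the second pass at $v_k$, and we let it carry the index $k$. We thus obtain the indexes $k$ sorted by
\[
\key(v_k)=G[v_k..v_k^+]\cdot K^\omega .
\]
Let $R[k]\in[1..m]$ be the rank of $\key(v_k)$ among the distinct keys of valleys. We compute $R$ by comparing, character by character, the substrings $G[v_k..v_k^+]$ that are adjacent in sorted order. Their total length is $N+m$, so this takes $O(N)$ time.

For valleys $u$ and $v$, we claim that $\key(u)<\key(v)$ implies $G_u<G_v$. This is clear if the first mismatch of the keys is between two characters of $G$. Otherwise $G[v..v^+]$ is a proper prefix of $G[u..u^+]$. Then $j=u+(v^+-v)$ lies strictly between $u$ and $u^+$, so it is not a valley. Like $v^+$, it is preceded by a larger character, so it must have type L. Hence $G_j<c^\omega<G_{v^+}$ for $c=G[j]=G[v^+]$, and the claim follows.

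If instead $\key(u)=\key(v)$, then $G_u$ and $G_v$ compare like $G_{u^+}$ and $G_{v^+}$. Consequently, $G_{v_k}$ and $G_{v_l}$ compare like the rotations $R_k$ and $R_l$. We sort the rotations of $R$ by applying Lemma~\ref{lemma:plain} to $R\cdot R$ and keeping the suffixes that start in the first copy, each of which begins with a full cycle of $R$. This takes $O(m)$ time and words.
\end{proof}

\section{Building the Burrows-Wheeler transform}\label{sec:bwt}

We now apply Lemma~\ref{lemma:enumerate} to the string of window minima. Let
\[
b=\lceil\log(\sigma+1)\rceil,\qquad \tau=\left\lceil\frac{\log n}{4b}\right\rceil,\qquad K=2^{b(2\tau-1)}.
\]
If $\tau=1$, then $K\le2\sigma\le2n$. If $\tau\ge2$, then $2\tau-1\le3(\tau-1)$, and so $K\le n^{3/4}$. In both cases $K\in O(n/\tau)$. Moreover, $O(n/\tau)$ words amount to $O(nb)=O(n\log\sigma)$ bits.

\begin{theorem}\label{thm:bwt}
Given $T\in[1..\sigma]^n$ with $2\le\sigma\le n$, we can build the BWT of $T\#$ in deterministic $O(n)$ time using $O(n\log\sigma)$ bits of working space. Within the same bounds we can report every position of $T\#$ together with its rank.
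\end{theorem}
\begin{proof}
Store $X$, followed by its first $2\tau-2$ characters, with $b$ bits per character. Then $W[i]=X[i..i+2\tau-2]$ can be read in constant time as an integer in $[0..K-1]$, with the first character most significant. Encode the characters of $G$ as integers in the same way. Since $G[i]$ is a function of $W[i]$, a table of $K$ words, filled in $O(K\tau)\subseteq O(n)$ time, gives constant-time access to $G$. The string $G$ itself is never stored.

Call $\{i\in[1..N]:W[i]=w\}$ the \emph{bucket} of $w$. The ranks of its positions form an interval $[\mathtt{lo}[w]..\mathtt{hi}[w]]$. We compute all these intervals by counting the values $W[i]$ and taking prefix sums. Then we run Lemma~\ref{lemma:enumerate} on $G$, and we handle each reported position $i$, with $w=W[i]$, as follows:
\begin{itemize}
\item if $i$ has type L, set $r\gets\mathtt{lo}[w]$ and increment $\mathtt{lo}[w]$;
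\item if $i$ has type S, set $r\gets\mathtt{hi}[w]$ and decrement $\mathtt{hi}[w]$.
\end{itemize}
In both cases we write $\BWT[r]\gets X[i-1]$ and report $(i,r)$.

To see that $r$ is the rank of $i$, fix a bucket. By Lemma~\ref{lemma:order}, its positions have distinct rotations $G_i$, ordered like the rotations $X_i$. They also have a common value $G[i]=c$, so its L positions, for which $G_i<c^\omega$, precede its S positions, for which $G_i>c^\omega$. The L positions arrive in increasing order and fill the interval from the left. The S positions arrive in decreasing order and fill it from the right. Thus every position receives its rank.

By Lemma~\ref{lemma:few}, $G$ has $m\le N/\tau$ valleys. The algorithm therefore takes $O(n)$ time and $O(m+K)\subseteq O(n/\tau)$ words, in addition to $O(nb)$ bits for the packed copy of $X$ and for the output.
\end{proof}

As an illustration, take $X=\mathtt{banana\#}$ with window length $\tau=2$:
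\begin{center}
\begin{tabular}{c|ccccccc}
$i$ & 1 & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
$W[i]$ & \texttt{ban} & \texttt{ana} & \texttt{nan} & \texttt{ana} & \texttt{na\#} & \texttt{a\#b} & \texttt{\#ba}\\
$G[i]$ & \texttt{an} & \texttt{an} & \texttt{an} & \texttt{an} & \texttt{a\#} & \texttt{\#b} & \texttt{\#b}\\
type & L & L & L & L & L & S & S\\
rank & 5 & 4 & 7 & 3 & 6 & 2 & 1
\end{tabular}
\end{center}
The periodic part of $X$ becomes a run of equal characters in $G$, whose only valley is position $6$. Positions are reported in the order $5,4,3,2,1$ and then $7,6$. The bucket of \texttt{ana} receives $4$ before $2$, as it should, and the output is \texttt{annb\#aa}.

\section{Building string indexes}\label{sec:indexes}

Since Theorem~\ref{thm:bwt} reports every position with its rank, other structures can be filled by running it a constant number of times. We keep the parameters $b$, $\tau$ and $K$ of Section~\ref{sec:bwt}.

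\subsection{Building the compressed suffix array}

We use the layered structure of Grossi and Vitter~\cite{GV05}, with Elias-Fano coding~\cite{Eli74}. We also use the standard fact that a bitvector of length $O(n)$ can be indexed in $O(n)$ time and bits, so that counting the ones in a prefix and finding the $k$-th one take constant time~\cite{Cla96,Mun96}.

\begin{theorem}\label{thm:csa}
For any constant $\epsilon\in(0,1)$, a structure of $O(n\log\sigma)$ bits that returns any $\SA[r]$ in $O(\log_\sigma^\epsilon n)$ time can be built from $T$ in deterministic $O(n)$ time using $O(n\log\sigma)$ bits of working space.
\end{theorem}
\begin{proof}
Let $\beta=1+\lceil\tau^\epsilon\rceil$. There is one layer for each $h=1,\beta,\beta^2,\dots$, up to the first $h\ge\tau$, hence $O(1)$ layers. Layer $h$ contains the $M=\lceil N/h\rceil$ positions $i\in[1..N]$ with $i\equiv N\pmod h$. Let $\rho_h(i)$ be the rank of $X_i$ within the layer, so that $\rho_h(N)=1$. A first run of Theorem~\ref{thm:bwt} marks, in one bitvector per layer, the global ranks of its positions. Counting marks during a second run then gives $\rho_h(i)$ for every reported $i$. In the last layer we store $i$ at index $\rho_h(i)$, using $O(n/\tau)$ words.

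Every other layer has $h<\tau$. It stores a bitvector that marks $\rho_h(i)$ when $i$ belongs to the next layer, so that counting marks converts $\rho_h(i)$ to $\rho_{h\beta}(i)$. For its positions $i<N$ it also stores
\[
y(i)=x(i)\cdot M+\rho_h(i+h)-1<2^{bh}M,
\]
where $x(i)$ is $X[i..i+h-1]$ read as an integer. These values increase with $\rho_h(i)$. To compute them, the second run writes $x(i)$ at index $\rho_h(i+h)$ of a temporary array of $Mbh$ bits. Stable counting sort, with $2^{bh}\le K$ counters, assigns to this entry the destination $\rho_h(i)-1$, and so produces the pairs $(\rho_h(i),y(i))$ one at a time. We write the low $bh$ bits of $y(i)$ at index $\rho_h(i)$ of an array, and we set bit $\rho_h(i)+\lfloor y(i)/2^{bh}\rfloor$ in a bitvector of length $2M$. That bit is the $(\rho_h(i)-1)$-th one, so $y(i)$, and thus $\rho_h(i+h)$, can be recovered from $\rho_h(i)$ in constant time. The layer takes $O(Mbh)=O(nb)$ bits.

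A query starts in layer $1$ with rank $r$. In each layer but the last, it moves from $\rho_h(i)$ to $\rho_h(i+h)$ until it meets a mark, which takes fewer than $\beta$ steps, and then it enters the next layer. The answer is the position stored in the last layer minus the total distance moved.
\end{proof}

\subsection{Building the permuted LCP array}

For $i<N$, let $\phi(i)$ be the position that precedes $i$ in $\SA$, and let $\PLCP[i]$ be the length of the longest common prefix of $X_i$ and $X_{\phi(i)}$. Let $\PLCP[N]=0$, and let $E[i]=i+\PLCP[i]$. Since $\#$ is unique, $E[i]\le N$. The sequence $E$ is nondecreasing~\cite{KLAAP01}: if $\PLCP[i]\ge1$, then $X_{\phi(i)+1}$ is smaller than $X_{i+1}$ and shares $\PLCP[i]-1$ characters with it. Thus $\PLCP$ is encoded by a bitvector of length $2N$ with ones at the positions $i+E[i]$~\cite{Sad07}. We fill this bitvector with the sparse $\Phi$ method of K\"arkk\"ainen, Manzini and Puglisi~\cite{KMP09}, comparing $\tau$ characters at a time.

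\begin{theorem}\label{thm:plcp}
The $2N$-bit encoding of $\PLCP$ can be built from $T$ in deterministic $O(n)$ time using $O(n\log\sigma)$ bits of working space.
\end{theorem}
\begin{proof}
The algorithm of Theorem~\ref{thm:bwt} splits $\SA$ into at most $2K$ intervals, and it reports each interval from one end to the other. Remember the first and the latest position reported in each interval, in $O(K)$ words. Then one run yields all pairs $(i,\phi(i))$: those inside an interval as they appear, and those across two intervals at the end.

Call a position $a<N$ a \emph{sample} if $a\equiv1\pmod\tau$. In a first run, store $\phi(a)$ for all samples. Then compute $E[a]$ for the samples from left to right by comparing characters, skipping the first $\max(0,E[a-\tau]-a)$ of them when $a>1$. The skipped characters match because $E$ is nondecreasing. A sample $a>1$ costs at most $E[a]-E[a-\tau]+1$ comparisons, so this takes $O(n)$ time and $O(n/\tau)$ words in total.

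In a second run, given $(i,\phi(i))$, let $a$ be the last sample not after $i$. Skip the first $\max(0,E[a]-i)$ characters of $X_i$ and $X_{\phi(i)}$, and compare the rest in blocks of $\tau$ characters. A table of $2^{b\tau}\le K$ entries, indexed by the exclusive or of two blocks, locates the mismatch. This gives $E[i]$, and we set bit $i+E[i]$. With $a'=\min(a+\tau,N)$ we have $E[i]\le E[a']$, so at most $1+(E[a']-E[a])/\tau$ pairs of blocks are compared. At most $\tau$ positions use sample $a$, and together they cost $O(\tau+E[a']-E[a])$ time. The sum over all samples telescopes to $O(n)$.
\end{proof}

\end{document}
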